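\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}

\def\beginProof{\par{\bf Proof: }}
\def\endProof{\ {\bf Q.E.D.}\par}
\def\BZ{{\bf Z}}
\def\BQ{{\bf Q}}
\def\BC{{\bf C}}
\def\BP{{\bf P}}
\def\CO{{\cal O}}
\def\CX{{\cal X}}
\def\CK{{\cal K}}
\def\a{\alpha}
\def\om{\omega}
\def\hmu{\widehat\mu}
\def\ord{{\rm ord}}
\def\tr{{\rm tr}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A height inequality of Fujita type in Arakelov geometry:
Wronskians and integral models of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Andreasson and Berman on the maximal height of
K-semistable arithmetic Fano varieties for all those whose complex fibre is a
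generalized flag variety. No condition is imposed on the rational form or on the
reductions. The proof compares covolumes of lattices of anticanonical sections by
means of relative Wronskians along a tower of homogeneous fibrations. We also show
that the split model of a product of projective spaces and quadrics has the largest
height among all its anticanonical models.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

A theorem of K.~Fujita \cite{Fu} singles out projective space among the
K-semistable complex Fano varieties of a given dimension: it has the largest
anticanonical degree. Andreasson and Berman \cite[Conj. 1.1]{AB1} proposed that this
remains true in Arakelov geometry, with the height in place of the degree. Namely,
let $\CX$ be an arithmetic Fano variety of relative dimension $n$ over $\BZ$ whose
complex fibre $X$ is K-semistable. Equip $-K_X$ with a continuous metric of
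semipositive curvature whose volume form has total mass 1. Their conjecture says that
\begin{equation}\label{AB}
(\overline{-\CK_\CX})^{n+1}\leq (n+1)^{n+1}h_n\,,\qquad
h_n:=\frac12\Big((n+1)H_n-n+\log\frac{\pi^n}{n!}\Big)\,,
\end{equation}
where $H_n=1+\frac12+\dots+\frac1n$, and that for normal $\CX$ equality holds only for
$\BP^n_\BZ$ with a K\"ahler-Einstein metric.

In this article we prove the conjecture, including the statement about equality,
whenever $X$ is a generalized flag variety $G/P$ of any type (Theorem \ref{main}).
The scheme $\CX$ need not be the flag scheme of a Chevalley group. Its generic fibre
may be any $\BQ$-form of $G/P$, and its closed fibres may be singular, reducible or
non-reduced. We do not prove the conjecture for non-homogeneous $X$.

The height is the leading coefficient in the growth of the covolume of the lattice
$H^0(\CX,-k\CK_\CX)$. For a flag scheme this lattice is a representation of the
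Chevalley group and its covolume is known. For a general model the group no longer
preserves the lattice. What survives is the Wronskian, which maps an exterior power
of the $k$-th lattice to a lattice of higher level. It is integral on every model, and
over $\BC$ it is an equivariant map between representations built from irreducible
ones. These two facts bound the height by the archimedean norm of the Wronskian, and
we estimate that norm by a Pl\"ucker formula.

The resulting bound is too weak if $X$ contains curves of small anticanonical degree.
We therefore write $X$ as a tower of homogeneous fibrations with fibres
$F_1,\dots,F_r$ of Picard number one, and we differentiate along one fibre at a time.
This gives
$$
\frac{(\overline{-\CK_\CX})^{n+1}}{(n+1)(-K_X)^n}\leq b(F_1)+\dots+b(F_r)
$$
(Theorem \ref{tower}), with explicit constants $b(F)$ depending only on the dimension,
the index and the degree of $F$. For a projective space or a quadric, $b(F)$ is the
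best possible constant.

Andreasson and Berman proved (\ref{AB}) for canonical models of toric varieties under a
gap hypothesis on the degree \cite{AB1}, which was established by Li and Miao
\cite{LM}. They also proved it for diagonal hypersurfaces \cite{AB2}. Among flag
varieties, these results cover the standard models of products of projective spaces
and the diagonal quadrics. Odaka \cite{Od} conjectured that models with K-semistable
reductions are optimal among all models of a given variety, and Hattori and Odaka
\cite{HO} proved this under a stronger stability hypothesis on the reductions. We make
no use of stability in positive characteristic. Heights of flag schemes were computed by
Maillot \cite{Ma}, Cassaigne and Maillot \cite{CM} and Tamvakis \cite{Ta}, and for all
types by Kaiser and K\"ohler \cite{KK}. From \cite{KK} we use the height of the split
quadrics and the technique of induction along a tower of homogeneous fibrations.
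Proposition \ref{slope} is a case of the principle of Bost \cite{Bo}, Zhang \cite{Zh}
and Gasbarri \cite{Ga} that semistable tensors bound slopes. The use of Wronskians to
bound degrees goes back to Pl\"ucker and, for families of curves, to Arakelov.

Chapters 2--6 contain the proof of Theorem \ref{tower}. Chapter 7 consists of
estimates on root systems and can be read independently of chapters 3, 4 and 6.

\section{Flag varieties and their models}

In this chapter we fix the notation for flag varieties, and we replace an integral
model by the valuations attached to its closed fibres.

Notations: $K$ is a number field with ring of integers $\CO$. For a Hermitian
$\CO$-module $E$ we put $\hmu(E):=\widehat{\deg}\,E/([K:\BQ]\,{\rm rk}\,E)$. For a Fano
manifold $X$ of dimension $n$ we put
$$
v(X):=\frac{(-K_X)^n}{n!}\,,\qquad R(X):=\frac{v(\BP^n)}{v(X)}\,.
$$
A metric on $-K_X$ defines the volume form
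$\|\partial_{z_1}\wedge\dots\wedge\partial_{z_n}\|^2d\lambda(z)$, with $\lambda$ the
Lebesgue measure. We call the metric normalized if the total volume is 1.

Let $G$ be a split semisimple simply connected group over $K$ and let $P$ be a standard
parabolic subgroup. The flag scheme of the corresponding Chevalley group is called the
split model of $G/P$. Let $\Psi_P$ be the set of positive roots which are not roots of
the Levi subgroup of $P$. The bundle $-K_{G/P}$ has the weight
$\lambda_P:=\sum_{\a\in\Psi_P}\a$, and the Weyl dimension formula gives
\begin{equation}\label{weyl}
v(G/P)=\prod_{\a\in\Psi_P}\frac{\<\lambda_P,\a^\vee\>}{\<\rho,\a^\vee\>}\,.
\end{equation}

\begin{lemma}\label{volfib}
For parabolic subgroups $P\subset Q$ we have $v(G/P)\leq v(Q/P)\,v(G/Q)$.
\end{lemma}
\beginProof
Put $\lambda':=\lambda_P-\lambda_Q$, a sum of roots of the Levi subgroup of $Q$. The
roots in $\Psi_P\setminus\Psi_Q$ contribute $v(Q/P)$ to (\ref{weyl}). The others
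contribute $v(G/Q)\prod_{\a\in\Psi_Q}(1+x_\a)$ with
$x_\a=\<\lambda',\a^\vee\>/\<\lambda_Q,\a^\vee\>>-1$. The vector
$\sum_{\a\in\Psi_Q}\a^\vee/\<\lambda_Q,\a^\vee\>$ is invariant under the Weyl group of
$Q$, hence annihilated by $\lambda'$. Thus $\sum x_\a=0$ and $\prod(1+x_\a)\leq1$.
\endProof

For each complex embedding of $K$ let $G_c$ be the compact form given by a Chevalley
basis. We equip $-K_{G/P}$ with its normalized $G_c$-invariant metric, which is
K\"ahler-Einstein. For $Y=G/P\to Z=G/Q$ we equip $-K_{Y/Z}$ with the invariant metric
which is normalized on each fibre. By Fubini's theorem the isomorphism
$-K_Y=-K_{Y/Z}-K_Z$ is then an isometry. Spaces of sections carry the $L^2$-norm for the
invariant probability measure. If $V$ is the space of sections of a homogeneous line
bundle, its Bergman function is constant, and so
\begin{equation}\label{supL2}
\|s\|_{L^2}\leq\sup|s|\leq(\dim V)^{1/2}\|s\|_{L^2}\qquad(s\in V)\,.
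\end{equation}

An arithmetic Fano variety is an integral projective flat $\BZ$-scheme $\CX$, satisfying
$S_2$ and Gorenstein in codimension one, whose anticanonical sheaf $-\CK_\CX$ is a
relatively ample $\BQ$-line bundle. We shall need two known facts.

\begin{theor}\label{known}
Let the complex fibre $X$ of $\CX$ be a K\"ahler-Einstein manifold of dimension $n$.
\par a) Among the normalized continuous semipositive metrics,
$(\overline{-\CK_\CX})^{n+1}$ is maximal exactly at the K\"ahler-Einstein metrics
(\cite[\S2]{AB1}, \cite[Th. 4.8]{BBEGZ}). Denote the maximum by $(n+1)!\,v(X)\,h(\CX)$.
\par b) For the $L^2$-norms of such a metric and for sufficiently divisible $k$,
$\hmu(H^0(\CX,-k\CK_\CX))=k\,h(\CX)+o(k)$ (\cite{GS}).
\end{theor}

In particular $h(\BP^n_\BZ)=h_n$, and (\ref{AB}) reads $v(X)h(\CX)\leq v(\BP^n)h_n$.

Let $A\subset B$ be an extension of discrete valuation rings of characteristic 0, both
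essentially of finite type over $\BZ$. It is a local complete intersection. Its
dualizing module $\om_{B/A}$ is a $B$-lattice in the line of top degree relative
differential forms, and these lattices are multiplicative in towers. If $B$ is a
localization of the normalization of a one-dimensional Gorenstein domain $B_0$, flat and
essentially of finite type over $A$, then duality gives
\begin{equation}\label{cond}
\om_{B/A}={\mathfrak c}\cdot(\om_{B_0/A}\otimes B)\subset\om_{B_0/A}\otimes B\,,
\end{equation}
where $\mathfrak c$ is the conductor.

\begin{defin}
An integral structure on $Y=G/P$ is a set $\Xi$ of discrete valuation rings $B$ with
fraction field $K(Y)$, each essentially of finite type over $\CO$ and dominating some
$\CO_{\mathfrak p}$, such that
\par 1) over every maximal ideal $\mathfrak p$ there are finitely many $B$, and at least one;
\par 2) over almost every $\mathfrak p$ the only $B$ is the local ring of the split model at
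the generic point of its fibre.
\par We put
$$
\Lambda_k:=\{s\in H^0(Y,-kK_Y)\,|\,s\in\om_{B/\CO}^{-k}\ \mbox{for all }B\in\Xi\}\,,\qquad
\mu(Y,\Xi):=\limsup_{k\to\infty}\frac{\hmu(\Lambda_k)}k\,.
$$
\end{defin}
The next lemma shows in particular that $\Lambda_k$ is finitely generated.

\begin{lemma}\label{izumi}
Let $\cal F$ be a smooth projective $A$-scheme with geometrically connected fibres and
with the same function field as $B$. Let $\varpi$ be a uniformizer of $A$, let $\cal H$ be a
line bundle on $\cal F$ and let $\ell$ be a $B$-lattice in its generic stalk. There is an
integer $C$ such that, for all $a\geq1$, every section $s$ of ${\cal H}^a$ over the generic
fibre which lies in $\ell^a$ satisfies $\varpi^{Ca}s\in H^0({\cal F},{\cal H}^a)$.
\end{lemma}
\beginProof
Let $x\in\cal F$ be the centre of $B$. Let $s_0$ be a section of ${\cal H}^a$ on $\cal F$
with non-zero reduction. The order of $s_0$ at $x$ is at most the multiplicity of its
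reduction at $x$, which is $O(a)$. By Izumi's theorem \cite{Re}, $\ord_B$ is bounded on
the regular local ring $\CO_{{\cal F},x}$ by a constant multiple of the order at $x$. Thus
the order of $s_0$ with respect to $\ell^a$ is $O(a)$, uniformly in $s_0$. Now write
$s=\varpi^{-m}s_0$.
\endProof

\begin{lemma}\label{model}
Let $\CX$ be an arithmetic Fano variety with $\CX_K\simeq Y=G/P$. Let $\Xi$ consist of the
local rings of the normalization of $\CX_\CO$ at the generic points of its closed fibres.
Then $\Xi$ is an integral structure and $h(\CX)\leq\mu(Y,\Xi)$.
\end{lemma}
\beginProof
The isomorphism extends over almost all $\mathfrak p$, so $\Xi$ is an integral structure. By
(\ref{cond}), $H^0(\CX,-k\CK_\CX)\otimes\CO$ is a submodule of finite index in $\Lambda_k$.
Apply Theorem \ref{known}.
\endProof

Let $Y\to Z=G/Q$ be as above. For $B\in\Xi$ the ring $A=B\cap K(Z)$ is a discrete
valuation ring. By Abhyankar's inequality, applied to $\CO_{\mathfrak p}\subset A$ and to
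$A\subset B$, its residue field has transcendence degree $\dim Z$ over $\CO/\mathfrak p$.
Hence $A$ is essentially of finite type over $\CO$ by Zariski's theorem
\cite[Th. 8.3.26]{Liu}. These rings form an integral structure $\Xi_Z$ on $Z$.

\section{A slope inequality for equivariant maps}

In the following proposition the group acts on the complex vector spaces only. It need
not preserve the lattices.

\begin{prop}\label{slope}
Let $E,E'$ be Hermitian $\CO$-modules of ranks $r,r'$, and let
$w:\bigwedge^NE_K\to E'_K$ be a non-zero linear map. Assume that
\par 1) for one complex embedding, $w$ is equivariant for a compact group acting unitarily
and irreducibly on $E_\BC$ and on $E'_\BC$;
\par 2) $t\,w(\bigwedge^NE)\subset E'$ for an integer $t\geq1$;
\par 3) $\|w(e_1\wedge\dots\wedge e_N)\|\leq C\prod\|e_i\|$ at every complex embedding.
\par Then, with a constant $c_K$ depending only on $K$,
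$$
N\hmu(E)\leq\hmu(E')+\log(tC)+N(\log r+c_K)+\log r'+c_K\,.
$$
\end{prop}
\beginProof
For $0\neq e\in E_K$ call $-\hmu(Ke\cap E)$ the height of $e$. By Minkowski's second
theorem over $K$ \cite{BV}, there is a basis $e_1,\dots,e_r$ of $E_K$ with heights
$x_1\leq\dots\leq x_r$ whose mean satisfies $\bar x\leq-\hmu(E)+\log r+c_K$. Likewise the
dual of $E'_K$ has a basis $e'_1,\dots,e'_{r'}$ with heights $y_1\leq\dots\leq y_{r'}$ and
$\bar y\leq\hmu(E')+\log r'+c_K$.

At the embedding in 1), let $(f_i)$ and $(f'_j)$ be the Gram-Schmidt orthonormalizations
of these bases. On the pairs $(I,j)$ with $\#I=N$ consider the probability measure
proportional to $|f'_j(w(f_I))|^2$. The Hermitian forms $f\mapsto\|w(f\wedge\cdot)\|^2$
and $f'\mapsto\|f'\circ w\|^2$, formed with Hilbert-Schmidt norms, are invariant. By
Schur's lemma each $i$ belongs to $I$ with probability $N/r$, and each $j$ occurs with
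probability $1/r'$. Hence there is a pair with $f'_j(w(f_I))\neq0$ and
\begin{equation}\label{pair}
\sum_{i\in I}x_i+y_j\leq N\bar x+\bar y\,.
\end{equation}
The changes of basis are triangular, so there is also a pair satisfying (\ref{pair}) with
$e'_j(w(e_I))\neq0$. For this pair the product formula gives
$0\leq\sum_{i\in I}x_i+y_j+\log(tC)$.
\endProof

\section{Integrality of Wronskians}

Let $Y\to Z$ be smooth of relative dimension $n$ and let $L$ be a line bundle on $Y$. The
bundle $J^j(L)$ of relative jets of order $j$ has the graded pieces
${\rm Sym}^i\Omega_{Y/Z}\otimes L$, $0\leq i\leq j$. Its rank and its determinant are
\begin{equation}\label{detjet}
N_j={j+n\choose n}\,,\qquad \det J^j(L)=N_jL+\frac{jN_j}{n+1}K_{Y/Z}\,.
\end{equation}
The Wronskian $W_j(s_1,\dots,s_N)$ of $N=N_j$ sections of $L$ is the exterior product of
their jets. In local coordinates along the fibres it is
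$\det(\partial^\a s_\nu/\a!)_{|\a|\leq j}$.

In the next two lemmas $A\subset B$ is an extension as in chapter 2, and the
extension of fraction fields is regular of transcendence degree $n$. We use the theorem
on the elimination of ramification (\cite{Ep}, \cite[2.13]{dJ}). It provides a discrete
valuation ring $A'$ over $A$, in a finite extension of the fraction field, and a
localization $B'$ of the normalization of $B\otimes_AA'$ which dominates $B$ and is
essentially smooth over $A'$. By (\ref{cond}),
\begin{equation}\label{epp}
\om_{B'/A'}\subset\om_{B/A}\otimes B'\,.
\end{equation}

\begin{lemma}\label{wint}
For $f_1,\dots,f_N\in B$ and $N=N_j$ we have
$W_j(f_1,\dots,f_N)\in\om_{B/A}^{jN/(n+1)}$.
\end{lemma}
\beginProof
For $A'\subset B'$ this holds because (\ref{detjet}) is valid for smooth morphisms. The
Wronskian commutes with the extension of the ground field. Now use (\ref{epp}) and the
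fact that $B'$ meets the fraction field of $B$ in $B$.
\endProof

For quadrics we shall use the determinant of the whole space of sections. The split
quadric $Q^n_\BZ$ is given by $x_0x_\infty=q(z)$, where $q$ is $z_1z_2+\dots+z_{n-1}z_n$
for even $n$ and $z_1z_2+\dots+z_{n-2}z_{n-1}+z_n^2$ for odd $n$. If $F$ is a flag
variety, let $\delta_a$ be a generator of the determinant of the lattice of sections of
$-aK_F$ on the split model. For a quadric we take $Q^n_\BZ$ as this model. The element
$\delta_a$ is invariant under ${\rm Aut}^0(F)$, since this group is semisimple.

\begin{lemma}\label{qint}
Let $n\geq3$ and let the fraction field of $B$ be the function field of the split quadric
$Q^n$ over the fraction field $k$ of $A$. If
$s_1,\dots,s_N\in H^0(Q^n_k,-aK)$ lie in $\om_{B/A}^{-a}$ and $N=h^0(Q^n,-aK)$, then
$s_1\wedge\dots\wedge s_N\in A\,\delta_a$.
\end{lemma}
\beginProof
By (\ref{epp}) we may enlarge $A$. So we can assume that $B$ is the local ring at the
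generic point of the irreducible special fibre of a smooth $A$-scheme $\cal Y$, that the
generic fibre of $\cal Y$ is open in $Q^n_k$, and that $\cal Y$ has a section $y$ with
\'etale coordinates $t$. The $s_\nu$ are regular on $\cal Y$, so their expansions in $t$ have
coefficients in $A$. As ${\rm Aut}^0(Q^n)(k)$ is transitive on $Q^n(k)$, we may assume that
$y_k$ is the origin of the chart $x_0=1$.

Put $m=na$. In the frame $(\partial_{z_1}\wedge\dots\wedge\partial_{z_n})^a$, the lattice of
the split model is
$$
\bigoplus_{i=0}^{2m}q^{e_i}\,\BZ[z]_{i-2e_i}\,,\qquad e_i:=\max(0,i-m)\,.
$$
The rank $d_i$ of the $i$-th summand satisfies $d_i=d_{2m-i}$. Write $dz=T\,dt$ at $y$
with $T\in{\rm GL}_n(k)$, and $q(Tt)=\gamma\,q'(t)$ with $\gamma\in k$ and $q'\in A[t]$
primitive. The discriminant (the half-discriminant for odd $n$) is an integral polynomial
of degree $n$ in the coefficients of a quadratic form, and it is a unit for $q$. Therefore
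$n\,\ord\,\gamma\leq2\,\ord\det T$.

Filter the module of sections lying in $\om_{B/A}^{-a}$ by the order of vanishing at $y$. If
$q^{e_i}p(z)$ is the leading form of an element of order $i$, Gauss' lemma shows that
$\gamma^{e_i}(\det T)^{-a}p(Tt)\in A[t]$. Hence the determinant of the $i$-th graded piece,
compared with that of the split lattice, has valuation at least
$$
d_i\Big(\Big(a-\frac{i-2e_i}n\Big)\ord\det T-e_i\,\ord\,\gamma\Big)
\geq d_i\Big(a-\frac in\Big)\ord\det T\,.
$$
The sum of the right hand sides is zero, by the symmetry of the $d_i$.
\endProof

\section{The norm of the Wronskian}

Let $F$ be a flag variety of Picard number one, of dimension $n$ and index $\iota$. Thus
$-K_F=\CO(\iota)$ with $\CO(1)$ very ample, and $-aK_F$ generates jets of order
$\iota a$. Put $c:=\iota/(n+1)\leq1$ and
$$
g_n(c):=-\frac{n+1}c\int_0^1(1-c\tau)\log(1-c\tau)\,n\tau^{n-1}d\tau\,.
$$
Then $g_n(1)=H_{n+1}-1$. We define
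\begin{equation}\label{b0}
b_0(F):=h_n+\frac n2\log\frac1c+\frac{g_n(c)-g_n(1)}2-\frac12\log R(F)\,.
\end{equation}
In particular $b_0(\BP^n)=h_n$. For $j=\iota a$ and $N=N_j$, the Wronskian of $N$
sections of $-aK_F$ is a section of $-(1-c)NaK_F$.

\begin{prop}\label{norm}
For $a\to\infty$, uniformly in the sections $s_\nu$ of $-aK_F$,
$$
\sup|W_j(s_1,\dots,s_N)|\leq\exp\Big(N\big(c\,a\,b_0(F)+o(a)\big)\Big)\prod_\nu\|s_\nu\|_{L^2}\,.
$$
\end{prop}
\beginProof
Put $V:=H^0(F,-aK_F)$. For $i\leq j$ equip $J^i=J^i(-aK_F)$ with the metric of a quotient
of the trivial bundle $V$. Fix $x\in F$. Choose a frame of $-aK_F$ of norm 1 at $x$, and
coordinates $z$ in which the curvature $\Theta=-\partial\bar\partial\log\|\cdot\|^2$ of
$-K_F$ equals $\sum dz_l\wedge d\bar z_l$ at $x$. The two invariant volume forms
$\det(\Theta_{l\bar m})d\lambda$ and
$\|\partial_{z_1}\wedge\dots\wedge\partial_{z_n}\|^2d\lambda$ have the masses $\pi^nv(F)$
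and 1. Hence
\begin{equation}\label{dz}
\|dz_1\wedge\dots\wedge dz_n\|^2(x)=\pi^nv(F)\,.
\end{equation}

Let $S_i\subset V$ consist of the sections of order $\geq i$ at $x$. For $i\leq j$, identify
$S_i/S_{i+1}$ with the space $P_i$ of homogeneous polynomials of degree $i$, and put
$d_i:=\dim P_i$. Equip $P_i$ with the product for which the monomials are orthogonal and
$\<z^\a,z^\a\>=\a!$. The quotient norm is then $\<T_ip,p\>^{1/2}$ for a positive operator
$T_i$. Put $\eta_i:=d_i^{-1}\log\det T_i$. Since the Bergman function is constant,
$\eta_0=-\log\dim V$. We claim that
\begin{equation}\label{eta}
\eta_i-\eta_{i+1}\leq\log\Big(a-\frac i{n+1}\Big)\qquad(0\leq i<j)\,.
\end{equation}

The metric on $\det J^i$ is invariant. By (\ref{detjet}) its curvature is
$N_i(a-\frac i{n+1})\Theta$. On the other hand, the trace of this curvature is the squared
Hilbert-Schmidt norm of the second fundamental form $S_{i+1}\to J^i_x\otimes\Omega_x$. This
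form factors through $S_{i+1}/S_{i+2}\to S_i/S_{i+1}\otimes\Omega_x$, where up to sign it is
the gradient $P_{i+1}\to P_i\otimes\BC^n$. The gradient equals $\sqrt{i+1}\,U$ with an
isometric embedding $U$. With $M:=U^*(T_i\otimes1)U$ we get
$$
(i+1)\,\tr(T_{i+1}^{-1}M)=nN_i\Big(a-\frac i{n+1}\Big)\,.
$$
As $nN_i=(i+1)d_{i+1}$, the inequality of the arithmetic and geometric means yields
$$
d_{i+1}^{-1}\log\det M-\eta_{i+1}\leq\log\Big(a-\frac i{n+1}\Big)\,.
$$
Jensen's inequality, applied to an orthonormal eigenbasis of $M$, shows that
$\log\det M\geq\tr\big((\log T_i\otimes1)UU^*\big)$. The partial trace of $UU^*$ over
$\BC^n$ commutes with ${\bf U}(n)$, so it is the scalar $d_{i+1}/d_i$. Thus
$\log\det M\geq d_{i+1}\eta_i$, and (\ref{eta}) follows.

The Gram determinant of the monomial basis of $J^j_x$ is
$\prod_{|\a|\leq j}\a!\,e^{\eta_{|\a|}}$. By Hadamard's inequality, (\ref{dz}) and
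(\ref{eta}), we have for sections of $L^2$-norm 1
$$
\log|W_j(x)|^2\leq cNa\log(\pi^nv(F))+\sum_{|\a|\leq j}\Big(\log\dim V
+\sum_{i<|\a|}\log\Big(a-\frac i{n+1}\Big)-\log\a!\Big)\,.
$$
Write $\a=\iota a\,u$ and $\tau=\sum u_l$. By Stirling's formula, the term indexed by $\a$
equals
$$
-\iota a\sum_lu_l\log(\iota u_l)-(n+1)a(1-c\tau)\log(1-c\tau)+O(\log a)\,.
$$
For $a\to\infty$ the points $u$ equidistribute in the standard simplex. There $u_l$ has mean
$\frac1{n+1}$, the function $u_l\log u_l$ has mean $-\frac{H_{n+1}-1}{n+1}$, and $\tau$ has
density $n\tau^{n-1}$. Hence
$$
\log|W_j(x)|^2\leq cNa\Big(n(H_{n+1}-1-\log\iota)+g_n(c)+\log(\pi^nv(F))+o(1)\Big)\,.
$$
The constant in the bracket is $2b_0(F)$.
\endProof

\section{A fibration inequality for the height}

For a flag variety $F$ of Picard number one we define
$$
b(F):=\left\{\begin{array}{ll}
h(Q^n_\BZ)&\mbox{if $F$ is a quadric of dimension $n\geq3$,}\\
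b_0(F)&\mbox{otherwise.}
\end{array}\right.
$$
We take $K$ so large that all quadrics occurring as fibres are split.

\begin{prop}\label{fib}
Let $Y=G/P\to Z=G/Q$ have a fibre $F$ of Picard number one. For every integral structure
$\Xi$ on $Y$,
$$
\mu(Y,\Xi)\leq\mu(Z,\Xi_Z)+b(F)\,.
$$
\end{prop}
\beginProof
For integers $0\leq a\leq b$ put $V(a,b):=H^0(Y,-aK_{Y/Z}-bK_Z)$. The weight of this line
bundle is $a\lambda_P+(b-a)\lambda_Q$, which is dominant. By the Borel-Weil theorem
$V(a,b)$ is an irreducible representation of $G$, and its restriction map to the
irreducible $Q$-module of sections on the fibre is onto. Let $\Lambda(a,b)\subset V(a,b)$
consist of the sections which lie in
$$
\om_{B/A}^{-a}\otimes\om_{A/\CO}^{-b}\qquad\mbox{for all }B\in\Xi\,,\ A=B\cap K(Z)\,.
$$
This is a lattice by Lemma \ref{izumi}. For rational $x\in[0,1]$ put
$$
\mu(x):=\limsup_{b\to\infty,\ xb\in\BZ}\frac{\hmu(\Lambda(xb,b))}b\,.
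$$
Then $\mu(1)=\mu(Y,\Xi)$ and $\mu(0)=\mu(Z,\Xi_Z)$. We apply Proposition \ref{slope} to two
maps, with $a=xb>0$. In both cases $N$ and the ranks grow polynomially in $b$. So the error
terms of that proposition, and those coming from (\ref{supL2}), are $O(N\log b)$.

The first map is the determinant along the fibres. Let $N=h^0(F,-aK_F)$. The fibration is
locally trivial for the Zariski topology, with transition functions in ${\rm Aut}^0(F)$.
Hence $\delta_a$ trivializes the determinant of the direct image of $-aK_{Y/Z}$. Writing
$s_1\wedge\dots\wedge s_N=D(s_1,\dots,s_N)\,\delta_a$, we get a non-zero equivariant map
$$
D:{\textstyle\bigwedge^N}V(a,b)\to V(0,Nb)\,.
$$
Let $h_F$ be the value of $h$ on the split model of $F$. By Theorem \ref{known},
$\|\delta_a\|=\exp(-N(ah_F+o(a)))$. Therefore
$$
\sup|D(s_1,\dots,s_N)|\leq\exp\big(N(ah_F+o(a))\big)\prod\sup|s_\nu|\,.
$$
The map $D$ is integral at almost all $B\in\Xi$, and Lemma \ref{izumi} applies to the
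remaining ones. So condition 2) of Proposition \ref{slope} holds with $\log t\leq C_1aN$,
where $C_1$ depends only on $\Xi$. Dividing the inequality of that proposition by $Nb$,
we obtain
\begin{equation}\label{muD}
\mu(x)\leq\mu(0)+x(h_F+C_1)\,.
\end{equation}
If $F$ is a quadric of dimension $\geq3$, we can take $C_1=0$ by Lemma \ref{qint}, and the
case $x=1$ finishes the proof.

The second map is the relative Wronskian of order $j=\iota a$. With $N=N_j$ it is a non-zero
equivariant map
$$
W_j:{\textstyle\bigwedge^N}V(a,b)\to V((1-c)Na,Nb)\,.
$$
It is integral by Lemma \ref{wint}, and its norm is bounded on each fibre by Proposition
\ref{norm}. Hence
$$
\mu(x)\leq\mu((1-c)x)+c\,x\,b_0(F)\,.
$$
Iterating, we find $\mu(1)\leq\mu(x)+(1-x)b_0(F)$ for $x=(1-c)^m$. Insert (\ref{muD}) and
let $m\to\infty$.
\endProof

Adding one simple root at a time, we get a chain $P=P_0\subset\dots\subset P_r=G$ of
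parabolic subgroups such that each $F_i=P_i/P_{i-1}$ has Picard number one. We call
$F_1,\dots,F_r$ the fibres of a tower for $G/P$.

\begin{theor}\label{tower}
Let $\CX$ be an arithmetic Fano variety whose complex fibre is a flag variety, and let
$F_1,\dots,F_r$ be the fibres of any tower for it. Then
$$
h(\CX)\leq b(F_1)+\dots+b(F_r)\,.
$$
\end{theor}
\beginProof
The generic fibre of $\CX$ becomes isomorphic to $G/P$ over some number field $K$. Apply
Lemma \ref{model} and then Proposition \ref{fib} $r$ times. For a point,
$\Lambda_k=\CO$ and $\mu=0$.
\endProof

The invariant $h$ is additive for products by Theorem \ref{known} b). So we get

\begin{cor}
Let $X$ be a product of projective spaces and smooth quadrics. Among all arithmetic Fano
varieties with complex fibre $X$, the product of the split models has the largest value
of $h$.
\end{cor}

\section{Flag varieties of Picard number one}

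In this chapter we compare $b(F)$ with $R(F)h_n$. Put $\theta_m:=m\log(1+\frac1m)$ and
$\epsilon_m:=H_m-\log m$. Then
\begin{equation}\label{sums}
\log v(\BP^n)=\sum_{m=1}^n\theta_m\,,\qquad h_n=\frac12\sum_{m=1}^n(\log\pi+\epsilon_m)\,.
\end{equation}
The $\theta_m$ increase to 1, and the $\epsilon_m$ decrease to Euler's constant. In particular
$h_n>0.86\,n$. Also $h_1=1.072\ldots$, $h_2=2.048\ldots$ and $h_3=2.987\ldots$

Let $F=G/P$ have Picard number one, dimension $n$ and index $\iota$, and put
$d:=n+1-\iota$. The cases $d=0$ and $d=1$ are the projective spaces and the quadrics
\cite{KO}. For $0<x<1$ let
$$
\psi(x):=-\frac1x\int_{(1-x)/2}^{(1+x)/2}\log t\,dt\,.
$$
This function is increasing, and
$\psi(1-\frac2\iota)=1-(\log\iota-\theta_{\iota-1})/(\iota-2)$.

\begin{lemma}\label{ratio}
If $d\geq1$ and $\iota\geq3$, then $\log R(F)\geq d\,(\theta_\iota-\psi(x))$ with
$x=\min(\frac d\iota,1-\frac2\iota)$.
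\end{lemma}
\beginProof
Write $\lambda_P=\iota\varpi_P$ with a fundamental weight $\varpi_P$, and
$2\rho=2\rho_L+\lambda_P$. For $\a\in\Psi_P$ let $m_\a:=\<\varpi_P,\a^\vee\>$ and
$$
t_\a:=\frac{\<\rho,\a^\vee\>}{\iota m_\a}=\frac12+\frac{\<\rho_L,\a^\vee\>}{\iota m_\a}\,.
$$
By (\ref{weyl}), $v(F)=\prod t_\a^{-1}$. The coroots with a given value $m_\a=m$ are the
weights of a representation of the Levi subalgebra of the dual Lie algebra. Restrict this
representation to the principal $\mathfrak{sl}_2$, whose semisimple element is $2\rho_L$. We
see that the corresponding $t_\a$ split into arithmetic progressions of step $1/(\iota m)$
which are symmetric about $\frac12$.

The simple root in $\Psi_P$ gives the progression $\frac1\iota,\dots,\frac{\iota-1}\iota$,
which contributes $v(\BP^{\iota-1})$. The other $d$ values come from non-simple coroots, so
they satisfy $\iota m\,t_\a\geq m+1$. Each of the other progressions therefore consists of
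the midpoints of an equal subdivision of an interval with centre $\frac12$ and length at most
$x$. As $-\log$ is convex, we get $v(F)\leq v(\BP^{\iota-1})e^{d\psi(x)}$. Finally
$v(\BP^n)\geq v(\BP^{\iota-1})e^{d\theta_\iota}$ by (\ref{sums}).
\endProof

\begin{prop}\label{rankone}
If $F\neq\BP^n$, then $R(F)>1$ and $b(F)<R(F)\,h_n$.
\end{prop}
\beginProof
First let $F=Q^n$ with $n\geq3$. For the invariant metric with $\sup|x_0|=1$, the height of
$Q^n_\BZ$ with respect to $\CO(1)$ is (\cite[chapter 8]{KK}, and \cite{CM} for even $n$)
$$
{\rm ht}=\left\{\begin{array}{ll}
(n+2)H_n-n-\frac12H_{m-1}&(n=2m-1)\,,\\[2pt]
(n+1)H_n-n+\frac1n+\frac12H_{m-1}&(n=2m)\,.
\end{array}\right.
$$
This metric is $|x_0|^2=(1+\|z\|^2+|q(z)|^2)^{-1}$, where $\|z\|^2=\sum|z_l|^2$, except that
$|z_n|^2$ is counted twice for odd $n$. The argument which gave (\ref{dz}) shows that the
induced metric on $-K=\CO(n)$ has the volume $I=2\pi^n/n!$ for even $n$ and $I=\pi^n/n!$ for
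odd $n$. Thus $2b(Q^n)=\frac n{n+1}{\rm ht}+\log I$. For odd $n$ we have
$\frac n{n+1}{\rm ht}<(n+1)H_n-n+1$. For even $n$ we have
$$
\tfrac n{n+1}{\rm ht}\leq nH_n-n+1+\tfrac12H_{m-1}\leq(n+1)H_n-n\,.
$$
In both cases $b(Q^n)<h_n+\frac12$. As $R(Q^n)=\frac12(1+\frac1n)^n\geq\frac{32}{27}$ and
$\frac5{27}h_3>\frac12$, the claim follows.

Now let $d\geq2$. The function $-(1-t)\log(1-t)$ is concave and at most $t\sqrt{1-t}$. By
Jensen's inequality, $g_n(c)\leq n\sqrt{1-y}$ with $y=\iota n/(n+1)^2$. So it suffices to
show that $\Delta<0.86\,n(R-1)$, where $R=R(F)$ and
$$
\Delta:=\frac n2\Big(\log\frac{n+1}\iota+\sqrt{1-y}\Big)-\frac{H_{n+1}-1}2\,.
$$
Note that $\Delta>0$, so this inequality includes $R>1$. It holds in particular if
\begin{equation}\label{crude}
R\geq1.582+0.582\log(1+d/\iota)\,.
\end{equation}
We verify (\ref{crude}) for $\iota\geq4$ and $d\geq5$, using Lemma \ref{ratio}. For
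$d/\iota\leq\frac23$ the right hand side of (\ref{crude}) is less than $1.88$.
\begin{enumerate}
\item Let $\iota\geq9$ and $d/\iota\leq\frac23$. Then
$\log R\geq5(\theta_9-\psi(\frac23))>0.8$, which is enough.
\item Let $\iota\geq9$ and $d/\iota\geq\frac23$. We have
$$
\iota\big(\theta_\iota-\psi(1-\tfrac2\iota)\big)\geq
\frac{\iota(\log\iota-1)}{\iota-2}-\frac12>1\,,
$$
since the fraction increases with $\iota$ and exceeds $1.53$ for $\iota=9$. Thus
$R\geq e^{d/\iota}$. This gives (\ref{crude}) at $d/\iota=\frac23$, as $e^{2/3}>1.94$, and
for larger values by comparing derivatives.
\item Let $\iota=4,5,6,7,8$. Then $\kappa=\theta_\iota-\psi(1-\frac2\iota)$ exceeds $0.154$,
$0.150$, $0.144$, $0.138$, $0.133$, respectively. So $e^{5\kappa}$ exceeds $2.15$, $2.11$,
$2.05$, $1.99$, $1.94$. For $d=5$ the right hand side of (\ref{crude}) is less than $2.06$,
$1.99$, $1.94$, $1.90$, $1.87$. For $d\geq5$ it grows more slowly in $d$ than $e^{d\kappa}$.
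\end{enumerate}

The remaining varieties are read off from the list of maximal parabolic subgroups. In the
classical types the pairs $(n,\iota)$ are
$$
\begin{array}{ll}
(k(N-k),\ N)&\mbox{for Gr}(k,N)\,,\\[2pt]
(k(N-k)-\frac{k(k+1)}2,\ N-k-1)&\mbox{for OG}(k,N),\ N\geq2k+3\,,\\[2pt]
(k(N-k)-\frac{k(k-1)}2,\ N-k+1)&\mbox{for IG}(k,N)\,,\\[2pt]
(\frac{m(m+1)}2,\ 2m)&\mbox{for the spinor varieties.}
\end{array}
$$
In the types $F_4$, $E_6$, $E_7$, $E_8$ one always has $\iota\geq5$ and $d\geq5$, and the two
varieties of type $G_2$ are $Q^5$ and the adjoint variety. This leaves nine cases. In the
following table, deg is the degree with respect to $\CO(1)$, so that
$R=((n+1)/\iota)^n/\deg$.
$$
\begin{array}{l|rrrccc}
F&n&\iota&\deg&R>&\Delta<&0.86\,n(R-1)>\\ \hline
G_2\mbox{ adjoint}&5&3&18&1.77&2.92&3.3\\
{\rm Gr}(2,5)&6&5&5&1.50&2.09&2.5\\
{\rm IG}(3,6)&6&4&16&1.79&3.03&4.0\\
{\rm IG}(2,6)&7&5&14&1.91&3.15&5.4\\
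{\rm OG}(2,7)&7&4&56&2.28&4.20&7.7\\
{\rm Gr}(2,6)&8&6&14&1.83&3.27&5.7\\
{\rm Gr}(3,6)&9&6&42&2.36&4.39&10.5\\
{\rm Gr}(2,7)&10&7&42&2.18&4.50&10.1\\
\mbox{spinor tenfold}&10&8&12&2.01&3.50&8.6
\end{array}
$$
In each row the required inequality holds.
\endProof

The conjecture is compatible with products, as was shown in \cite{AB1}. We need only the
following case.

\begin{lemma}\label{prod}
For $a,b\geq1$ we have $v(\BP^a)v(\BP^b)(h_a+h_b)<v(\BP^{a+b})h_{a+b}$.
\end{lemma}
\beginProof
For $a=b=1$ this says $2h_1<\frac98h_2$. Let $a+b\geq3$ and $R=R(\BP^a\times\BP^b)$. By
(\ref{sums}),
$$
\log R=\sum_{m=1}^a(\theta_{m+b}-\theta_m)\,,\qquad
h_a+h_b-h_{a+b}=\frac12\sum_{m=1}^a(\epsilon_m-\epsilon_{m+b})\,.
$$
One has $\epsilon_m-\epsilon_{m+1}\leq\frac1{2m(m+1)}$ and
$\theta_{m+1}-\theta_m\geq\frac1{2(m+2)^2}$, and the quotient of these bounds is at most
$\frac92$. Hence $h_a+h_b-h_{a+b}\leq\frac94\log R<(R-1)h_{a+b}$.
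\endProof

\section{The main result}

\begin{theor}\label{main}
Let $\CX$ be an arithmetic Fano variety of relative dimension $n\geq1$ over $\BZ$ whose
complex fibre $X$ is a generalized flag variety. For every normalized continuous
semipositive metric on $-K_X$,
$$
(\overline{-\CK_\CX})^{n+1}\leq
\frac{(n+1)^{n+1}}2\Big((n+1)H_n-n+\log\frac{\pi^n}{n!}\Big)\,.
$$
Equality holds if and only if $\CX\simeq\BP^n_\BZ$ and the metric is K\"ahler-Einstein.
\end{theor}
\beginProof
By Theorem \ref{known} a) we may assume that the metric is K\"ahler-Einstein. Let
$F_1,\dots,F_r$ be the fibres of a tower for $X$, with dimensions $n_i$, and put
$R_i:=R(F_i)\geq1$. Theorem \ref{tower}, Proposition \ref{rankone} and Lemmas \ref{volfib}
and \ref{prod} give
\begin{eqnarray*}
v(X)h(\CX)&\leq&v(X)\sum_iR_ih_{n_i}\ \leq\ \prod_iv(F_i)R_i\cdot\sum_ih_{n_i}\\
&=&\prod_iv(\BP^{n_i})\cdot\sum_ih_{n_i}\ \leq\ v(\BP^n)h_n\,.
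\end{eqnarray*}
This is the asserted inequality. It is strict unless $r=1$ and $X=\BP^n$.

Assume now that $X=\BP^n$ and $h(\CX)=h_n$. Choose $K$ such that $\CX_K\simeq\BP^n_K$ and such
that the closed fibres of the normalization of $\CX_\CO$ are generically smooth
(\cite{Ep}, \cite{BLR}). After a further ramified extension, every lattice $\om_{B/\CO}^{-1}$,
$B\in\Xi$, is the $(n+1)$-th power of a $B$-lattice in $\CO(1)$.

Put $M_k:=H^0(\CX,-k\CK_\CX)\otimes\CO$ and $N:={\rm rk}\,M_k$. For $j=(n+1)k$, the Wronskian of
$N$ sections of $-kK_{\BP^n}$ is a constant, and it is $\pm1$ on the monomial basis. Thus it
equals $\pm s_1\wedge\dots\wedge s_N/\delta_k$. By Lemma \ref{wint}, the ideal
$\det M_k/\delta_k$ is integral. By Theorem \ref{known} b) and $h(\CX)=h(\BP^n_\BZ)$, the
logarithm of its norm is $o(kN)$.

Fix $\mathfrak p$. Let $A$ be the strict henselization of $\CO_{\mathfrak p}$, with uniformizer
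$\varpi$. Let $B$ be the local ring of the normalization of $\CX_A$ at a generic point of the
special fibre. Let $E_m$ be the $A$-lattice of sections of $\CO(m)$ which are integral at $B$.
Then $M_k\otimes A\subset E_{(n+1)k}$ and $\det E_{(n+1)k}\subset A\delta_k$. It follows that
\begin{equation}\label{small}
\ord(\det E_{(n+1)k}/\delta_k)=o(kN)\,,\qquad
{\rm length}\big(E_{(n+1)k}/M_k\otimes A\big)=o(kN)\,.
\end{equation}

We claim that the first order Wronskian of a basis of $E_1$ is a unit at $B$. Take a smooth
model $\cal Y$ of $B$ as in the proof of Lemma \ref{qint}, and a section $y$ with ideal $I$. If
the claim fails, there is $s\in E_1\setminus\varpi E_1$ with $s\in(\varpi)+I^2$ along $y$. Let
$m=(n+1)k$ and $m'=\lceil3m/4\rceil$. The submodule $s^{m'}E_{m-m'}$ of $E_m$ is saturated,
its rank is asymptotic to $4^{-n}N$, and the $m$-jets of its elements at $y$ are divisible by
$\varpi^{\lfloor m/4\rfloor}$. So the valuation of the Wronskian of a basis of $E_m$ is at least
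a positive multiple of $kN$. This contradicts (\ref{small}).

By the claim, the birational map defined by $E_1$ is \'etale at $B$. Hence $B$ is the local ring
at the generic point of the special fibre of the projective space ${\rm Proj}\,{\rm Sym}\,E_1$,
we have $E_m={\rm Sym}^mE_1$, and $\det E_{(n+1)k}=A\delta_k$. Suppose that there were a second
ring $B'$, with lattices $E'_m$. Choose a basis adapted to both $E_1$ and $E'_1$. On the
monomials of degree $m=(n+1)k$, the difference of the two valuations is then a non-constant
linear function of the exponents, with mean zero. So the length of $E_m/(E_m\cap E'_m)$ is at
least a positive multiple of $kN$. As $M_k\otimes A\subset E_m\cap E'_m$, this contradicts
(\ref{small}). Thus $B$ is unique.

The conductor in (\ref{cond}) is trivial at $B$, since otherwise
$M_k\otimes A\subset\varpi^kE_{(n+1)k}$. Therefore $\CX_A$ is regular in codimension one, hence
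normal, and $M_k\otimes A=E_{(n+1)k}$. As $-\CK_\CX$ is ample, we get $\CX_A\simeq\BP^n_A$. So
$\CX$ is a Severi-Brauer scheme over $\BZ$. The Brauer group of $\BZ$ vanishes and projective
$\BZ$-modules are free, so $\CX\simeq\BP^n_\BZ$.
\endProof

{\bf Remark.} The proof of the inequality applies unchanged to models over the ring of integers
of a number field, if the height is divided by the degree of the field and the metric is
normalized at every complex embedding.

{\bf Example.} The variety of complete flags in $\BC^3$ has a tower with the fibres $\BP^1$ and
$\BP^2$. By Theorem \ref{tower}, each of its arithmetic Fano models satisfies
$$
h(\CX)\leq h_1+h_2=3.120\ldots
$$
The split model is the hypersurface $\sum x_iy_i=0$ in $\BP^2_\BZ\times\BP^2_\BZ$. With the
Fubini-Study metrics, $\CO(1,1)$ has height 25 on the ambient space and height
$25-\frac92=\frac{41}2$ on the hypersurface. The induced metric on $-K=\CO(2,2)$ has volume
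$\pi^3/2$. So the split model has
$$
h=\frac{41}{24}+\frac12\log\frac{\pi^3}2=3.078\ldots\,,
$$
and no other model exceeds this value by more than $0.042$.

\begin{thebibliography}{BBEGZ}

\bibitem[AB1]{AB1} R. Andreasson, R. J. Berman, Sharp bounds on the height of K-semistable Fano
varieties I, the toric case, Compos. Math. 160 (2024), 2366--2406.

\bibitem[AB2]{AB2} R. Andreasson, R. J. Berman, Sharp bounds on the height of K-semistable Fano
varieties II, the log case, J. \'Ec. polytech. Math. 12 (2025), 983--1018.

\bibitem[BBEGZ]{BBEGZ} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi,
K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties, J. reine angew.
Math. 751 (2019), 27--89.

\bibitem[BV]{BV} E. Bombieri, J. Vaaler, On Siegel's lemma, Invent. Math. 73 (1983), 11--32.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, Formal and rigid geometry IV. The
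reduced fibre theorem, Invent. Math. 119 (1995), 361--398.

\bibitem[Bo]{Bo} J.-B. Bost, Semi-stability and heights of cycles, Invent. Math. 118 (1994),
223--253.

\bibitem[CM]{CM} J. Cassaigne, V. Maillot, Hauteur des hypersurfaces et fonctions z\^eta d'Igusa,
J. Number Theory 83 (2000), 226--255.

\bibitem[dJ]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83
(1996), 51--93.

\bibitem[Ep]{Ep} H. Epp, Eliminating wild ramification, Invent. Math. 19 (1973), 235--249.

\bibitem[Fu]{Fu} K. Fujita, Optimal bounds for the volumes of K\"ahler-Einstein Fano manifolds,
Amer. J. Math. 140 (2018), 391--414.

\bibitem[Ga]{Ga} C. Gasbarri, Heights and geometric invariant theory, Forum Math. 12 (2000),
135--153.

\bibitem[GS]{GS} H. Gillet, C. Soul\'e, An arithmetic Riemann-Roch theorem, Invent. Math. 110
(1992), 473--543.

\bibitem[HO]{HO} M. Hattori, Y. Odaka, Minimization of Arakelov K-energy for many cases,
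arXiv:2211.03415.

\bibitem[KK]{KK} C. Kaiser, K. K\"ohler, A fixed point formula of Lefschetz type in Arakelov
geometry III: representations of Chevalley schemes and heights of flag varieties, Invent. Math.
147 (2002), 633--669.

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, Characterizations of complex projective spaces and
hyperquadrics, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[LM]{LM} C. Li, M. Miao, On the volume of K-semistable Fano manifolds, arXiv:2506.17420.

\bibitem[Liu]{Liu} Q. Liu, Algebraic geometry and arithmetic curves, Oxford Univ. Press, 2002.

\bibitem[Ma]{Ma} V. Maillot, Un calcul de Schubert arithm\'etique, Duke Math. J. 80 (1995),
195--221.

\bibitem[Od]{Od} Y. Odaka, Canonical K\"ahler metrics and arithmetics: generalising Faltings
heights, arXiv:1508.07716.

\bibitem[Re]{Re} D. Rees, Izumi's theorem, in: Commutative algebra (Berkeley 1987), MSRI Publ.
15, Springer, 1989, 407--416.

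\bibitem[Ta]{Ta} H. Tamvakis, Arithmetic intersection theory on flag varieties, Math. Ann. 314
(1999), 641--665.

\bibitem[Zh]{Zh} S. Zhang, Heights and reductions of semi-stable varieties, Compos. Math. 104
(1996), 77--105.

\end{thebibliography}
\end{document}
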